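\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\valpha}{\boldsymbol{\alpha}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Short Proof of the Instability of No-Pair Matter\\ with Self-Generated Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Griesemer and Tix proved that electrons in the positive energy subspace of
the free Dirac operator collapse, for every value of the fine structure
constant, once their magnetic interaction is included through a classical
field or through the Breit potential. We derive both theorems from one
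density matrix whose current can be computed exactly. The argument applies
to every non-zero vector potential. At $\alpha=1/137$ it lowers the number
of electrons sufficient for collapse from $3.4\cdot10^7$ to $6\cdot10^4$.
\end{abstract}

\section{Introduction}\label{sec1}

A model of matter is stable if its energy is bounded below by a constant
times the number of particles. For non-relativistic electrons and nuclei this
property goes back to Dyson and Lenard \cite{DL}; the later development is
described in \cite{LS}. For very fast electrons all terms of the energy scale
like an inverse length. A state of negative energy in the massless theory can
then be contracted, and there is no lower bound at all.

This note concerns the no-pair model of Brown and Ravenhall \cite{BR}. Lieb,
Siedentop and Solovej \cite{LSS} discovered that it is unstable in the
presence of a classical magnetic field if $N\alpha^{3/2}$ is large, where $N$
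is the number of electrons and $\alpha$ the fine structure constant.
Griesemer and Tix \cite{GT} simplified the argument and proved two theorems.
The first says that the multiples and dilates of a single vector potential
already cause the collapse, provided its Fourier transform obeys a sign
condition. The second says that the collapse also occurs when the field is
replaced by the Breit potential. Their results were used by Lieb and Loss
\cite{LL} in the study of quantized fields. Recently Reuvers, Solovej and
Stuart \cite{RSS} obtained an analogue of the instability of \cite{LSS} for
non-abelian fields. Our comparisons below refer to the proofs in
\cite{LSS,GT}.

Both of these proofs build a Slater determinant orbital by orbital. They pack
$N$ disjoint cells into a distant region of momentum space, so that all
velocities are nearly parallel, and estimate how far the current of each
orbital is from a limiting current. For the Breit potential, \cite{GT} repeats
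the construction, controls the exchange terms by counting overlaps of cells,
and takes the placement of the nuclei from \cite{LSS}. The numerical constants
come from a further modification of the trial state.

Our starting point is that the velocities need not be nearly parallel. If both
spin states are equally occupied, the current is exactly linear in the
velocities, and a non-zero mean velocity is all that is required. We therefore
take a Fermi ball that touches the origin of momentum space and localize it
in a ball of position space. There are no orbitals to construct, no cells to
pack and no limiting current. The only error is bounded by the volume that a
ball loses when it is translated. This gives the first theorem, without the
sign condition. We then deduce the second theorem from the first, by showing
that the Breit energy is dominated by the energy with a classical field at a
smaller value of $\alpha$. The numerical constants are read off from the same
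computation.

The individual tools are not new. The scaling argument and the relation
between the Breit potential and the minimizing field are in \cite{GT}, and the
averaging over nuclear positions is used in \cite{LSS}. Semiclassical trial
density matrices and their reduction to Slater determinants are familiar from
Lieb's work \cite{L1,L2}; we do the reduction by Madow's systematic sampling
\cite{M}. The trace formula (\ref{spin}) is a usual spin sum of quantum
electrodynamics, and Kato's inequality is the standard way to bound exchange
terms in relativistic Hartree--Fock theory \cite{BBHS}. No result of
\cite{LSS} or \cite{GT} is assumed in our proofs.

Section~\ref{sec2} treats the classical field and Section~\ref{sec3} the Breit
potential. The numerical values are checked in the appendix.

\section{Instability with a Classical Field}\label{sec2}

Let $D=\valpha\cdot(-i\nabla)+\beta m$ be the free Dirac operator of mass
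$m\geq0$ on $L^2(\R^3;\C^4)$. The projection $\Lambda_+$ onto its positive
spectral subspace acts in momentum space as the rank two matrix
\[
 \Lambda(p)=\frac12\left(1+\frac{\valpha\cdot p+\beta m}{E(p)}\right),
 \qquad E(p)=\sqrt{p^2+m^2}.
\]
The states of $N$ electrons are the normalized vectors of $\D_N$, the space of
$H^1$ functions in $\bigwedge^N\Lambda_+L^2(\R^3;\C^4)$. Their energy in the
vector potential $A$ is
\[
 \E_N(\psi,A)=\sprod{\psi}{\sum_{\mu=1}^N D_\mu(A)\psi}
 +\frac1{8\pi}\|\nabla\times A\|_2^2,
 \qquad D(A)=D+\alpha^{1/2}\valpha\cdot A .
\]
As in \cite{GT}, $A$ is taken from the class $\A$ of divergence free fields
that vanish at infinity and have $\nabla\times A\in L^2$. It is well known
(see the appendix of \cite{FLL}) that such a field lies in $L^6$ and that
$\|\nabla\times A\|_2=\||k|\widehat A\|_2$. Our Fourier transform is unitary.

\begin{theorem}\label{theorem1}
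For every $A\in\A$, $A\neq0$, there is a constant $C_A$ such that
\[
 \inf_{\psi\in\D_N,\ \|\psi\|=1,\ \gamma,\delta>0}
 \E_N(\psi,\gamma A(\delta x))=-\infty
\]
whenever $\alpha>0$, $m\geq0$ and $N\geq C_A\alpha^{-3/2}$.
\end{theorem}

\noindent{\em Remarks.}
\begin{enumerate}
\item Theorem 1 of \cite{GT} has the same conclusion under the stronger
hypothesis that $\operatorname{Re}[e\cdot\widehat A(p)]<0$ near $p=0$ for some
$e\in\R^3$.
\item The exponent $3/2$ cannot be improved, because the energy is
non-negative for small $N\alpha^{3/2}$ \cite[Section 4.1]{LSS}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{theorem1}]
The mean of $A$ over some ball $\Omega$ is not zero. Dilating $A$ does not
change the infimum, so we may assume that $\Omega$ has radius $1$. Put
\[
 f=\frac{\chi_\Omega}{|\Omega|},\qquad a=\int fA,\qquad e=-\frac a{|a|},\qquad
 b=\|\nabla\times A\|_2,\qquad \eta=\frac{|a|}b,
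\]
and $A_\delta(x)=\delta A(\delta x)$. Suppose that a number $P$ satisfies
\begin{equation}\label{crit}
 P\geq2N^{1/3},\qquad P>\frac1{2\eta},\qquad
 \alpha N\Big(\eta-\frac1{2P}\Big)^2\geq\frac{3P}{10}.
\end{equation}
We show that there are $\gamma,c>0$ and Slater determinants
$\psi_\delta\in\D_N$ with
\begin{equation}\label{goal}
 \E_N(\psi_\delta,\gamma A_\delta)\leq-c\,\delta
 \qquad\text{for all large }\delta .
\end{equation}
The theorem follows, since $P=\lambda N^{1/3}$ with $\lambda=\max(2,1/\eta)$
satisfies (\ref{crit}) as soon as $\alpha N^{2/3}\geq6\lambda/(5\eta^2)$.

Replacing each orbital $u$ by $\delta^{3/2}u(\delta x)$ and $A$ by $A_\delta$
turns a state for the mass $m/\delta$ into a state for the mass $m$, and
multiplies the energy by $\delta$. It is therefore enough to find, for all
small $m$, a Slater determinant with $\E_N(\psi,\gamma A)\leq-c$, where
$\gamma$ and $c$ do not depend on $m$.

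\smallskip
{\em The density matrix.} Let $Q$ be the ball with radius $P$ and center $Pe$
in momentum space, and let $\Pi$ be the projection $\chi_Q(p)\Lambda(p)$. The
operator $\Pi\chi_\Omega\Pi$ lies between $0$ and $1$, and its trace is
$2|Q||\Omega|/(2\pi)^3=4P^3/(9\pi)\geq N$. Let $\Gamma$ be its multiple of
trace $N$. Then $0\leq\Gamma\leq1$, and the kernel of $\Gamma$ in momentum
space is
\begin{equation}\label{kernel}
 \Gamma(p,q)=\frac{(2\pi)^{3/2}N}{2|Q|}\,\widehat f(p-q)\,\Lambda(p)\Lambda(q),
 \qquad p,q\in Q .
\end{equation}
In particular $\tr D\Gamma=N|Q|^{-1}\int_QE(p)\,dp$.

\smallskip
{\em The current.} A product of one or three of the matrices $\alpha_i,\beta$
has trace zero. Hence
\begin{equation}\label{spin}
 \tr_{\C^4}\valpha\Lambda(p)\Lambda(q)=v(p)+v(q),\qquad v(p)=p/E(p).
\end{equation}
By (\ref{kernel}) and (\ref{spin}), the current $J$ of $\Gamma$ is given by
\[
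 \widehat J(k)=(2\pi)^{-3/2}\int\tr_{\C^4}\valpha\Gamma(p,p-k)\,dp
 =N\widehat f(k)\,j(k),
\]
where
\[
 j(k)=\frac1{2|Q|}\Big(\int_{Q\cap(Q+k)}v+\int_{Q\cap(Q-k)}v\Big).
\]
Since $|v|\leq1$ and $|Q\setminus(Q\pm k)|\leq\pi P^2|k|$, we have
$|j(k)-j(0)|\leq3|k|/(4P)$. The Schwarz inequality and
$\|f\|_2=|\Omega|^{-1/2}<1/2$ now give
\begin{equation}\label{error}
 \Big|\int J\cdot A-Nj(0)\cdot a\Big|
 \leq\frac{3N}{4P}\,\|f\|_2\,\||k|\widehat A\|_2\leq\frac{3Nb}{8P}.
\end{equation}

\smallskip
{\em The energy.} In polar coordinates $Q=\{|p|<2Pt\}$, where $t=e\cdot p/|p|$.
The mean of $|p|$ over $Q$ is thus $\int_0^1\frac32Pt\cdot4t^3dt=6P/5$, and the
mean of $p/|p|$ is $e\int_0^1t\cdot4t^3dt=4e/5$. So $\tr D\Gamma\to6PN/5$ and
$j(0)\cdot a\to-4|a|/5$ as $m\to0$. With (\ref{error}) we obtain
\[
 \tr D(\gamma A)\Gamma+\frac{\gamma^2b^2}{8\pi}
 \leq\frac65PN-\frac45\alpha^{1/2}N\Big(\eta-\frac1{2P}\Big)\gamma b
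 +\frac{\gamma^2b^2}{8\pi}+o(1).
\]
For the best $\gamma>0$ the right side, without the $o(1)$, equals
\[
 \frac65PN-\frac{32\pi}{25}\,\alpha N^2\Big(\eta-\frac1{2P}\Big)^2 .
\]
This is negative by (\ref{crit}), because $32\pi/25>4$.

\smallskip
{\em Passage to a Slater determinant.} Write
$\Gamma=\sum_i\lambda_i|u_i\rangle\langle u_i|$ with $0<\lambda_i\leq1$ and
orthonormal $u_i$ in the range of $\Pi$. This range is contained in $H^1$, and
$\Pi D(\gamma A)\Pi$ is bounded since $A\in L^6$. Cut $[0,N)$ into consecutive
half-open intervals of lengths $\lambda_i$. For $s\in[0,1)$ the points
$s,s+1,\dots,s+N-1$ fall into $N$ different intervals. Let $\psi^s\in\D_N$ be
the Slater determinant of the corresponding $u_i$. Each $u_i$ is selected for
a set of $s$ of measure $\lambda_i$, so that
\[
 \int_0^1\E_N(\psi^s,\gamma A)\,ds=\tr D(\gamma A)\Gamma+\frac{\gamma^2b^2}{8\pi}.
\]
Some $\psi^s$ has an energy no larger than this average, and the proof is
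complete.
\end{proof}

Fixing one $A$ we recover the instability found in \cite{LSS}.

\begin{corollary}\label{corollary}
There is a constant $C$ such that $\E_N$ is unbounded below on
$\{\psi\in\D_N:\|\psi\|=1\}\times\A$ whenever $\alpha>0$, $m\geq0$ and
$N\geq C\alpha^{-3/2}$.
\end{corollary}

\noindent{\em Remark.} The appendix shows that $C=600$ is admissible, and that
$N\geq6\cdot10^4$ suffices for $\alpha=1/137$. The values in \cite{GT} are
$1.4\cdot10^5$ and $3.4\cdot10^7$.

\section{Instability with the Breit Interaction}\label{sec3}

We now add $K$ static nuclei with charges $Z_\kappa>0$ at distinct points
$R=(R_1,\dots,R_K)$, and let $Z=\sum_\kappa Z_\kappa$. The Coulomb and Breit
potentials are
\begin{align*}
 V_c&=\sum_{\mu<\nu}\frac1{|x_\mu-x_\nu|}
 -\sum_{\mu,\kappa}\frac{Z_\kappa}{|x_\mu-R_\kappa|}
 +\sum_{\kappa<\kappa'}\frac{Z_\kappa Z_{\kappa'}}{|R_\kappa-R_{\kappa'}|},\\
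 B&=\sum_{\mu<\nu}\sum_{i,j}w_{ij}(x_\mu-x_\nu)\,\alpha_{i,\mu}\alpha_{j,\nu},
 \qquad w_{ij}(x)=\frac1{2|x|}\Big(\delta_{ij}+\frac{x_ix_j}{x^2}\Big).
\end{align*}
Since $w_{ij}=\delta_{ij}/|x|-\frac12\partial_i\partial_j|x|$, convolution with
$w$ is multiplication by $4\pi T(k)/k^2$ in Fourier space, where $T(k)$
projects onto the plane orthogonal to $k$. Let
\[
 E_{N,K}=\inf\sprod{\psi}{\Big(\sum_{\mu=1}^ND_\mu+\alpha(V_c-B)\Big)\psi},
\]
with the infimum over normalized $\psi\in\D_N$ and over $R$.

\begin{theorem}\label{theorem2}
There is a constant $C$ such that $E_{N,K}=-\infty$ for all $\alpha>0$,
$m\geq0$, $K\geq1$ and $Z_1,\dots,Z_K>0$, provided that
\[
 N,Z\geq C\max(\alpha^{-3/2},1).
\]
One may take $C=150$. For $\alpha=1/137$ it suffices that $N,Z\geq6\cdot10^4$.
\end{theorem}

\noindent{\em Remarks.}
\begin{enumerate}
\item This is the second main theorem of \cite{GT}. There the numbers are
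$C=5\cdot10^4$ and $N=Z\geq3.4\cdot10^7$, under the extra assumption
$\sum Z_\kappa^2\geq1$.
\item The proof uses Kato's inequality $|x|^{-1}\leq\frac\pi2|-i\nabla|$, valid
as a form inequality on $H^{1/2}(\R^3)$ \cite{K,H}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{theorem2}]
Put $\tau=1+\pi\alpha/4$, and let $\E_N'$ be the functional $\E_N$ of
Section~\ref{sec2} with $\alpha$ replaced by $\alpha'=\alpha/\tau$. Write
$I(g)=\frac12\iint g(x)g(y)|x-y|^{-1}dx\,dy$.

\smallskip
{\em Comparison with the classical field.} Let
$\psi=\psi_1\wedge\dots\wedge\psi_N\in\D_N$ be a Slater determinant with
density $\rho$ and current $J$. We claim that
\begin{equation}\label{compare}
 E_{N,K}\leq\tau\,\E_N'(\psi,A)+\alpha I(\rho-\sigma)
\end{equation}
for every $A\in\A$ and every $\sigma\geq0$ with $\int\sigma=Z$ and
$I(\sigma)<\infty$.

Let $G(x,y)=\sum_\mu\psi_\mu(x)\psi_\mu(y)^*$, and denote the Coulomb exchange
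energy by
\[
 X=\frac12\iint\frac{\tr_{\C^4}G(x,y)G(x,y)^*}{|x-y|}\,dx\,dy .
\]
Kato's inequality in the variable $x$, for fixed $y$, gives
\begin{equation}\label{kato}
 X\leq\frac\pi4\sum_\mu\sprod{\psi_\mu}{|-i\nabla|\psi_\mu}
 \leq\frac\pi4\sum_\mu\sprod{\psi_\mu}{D\psi_\mu}.
\end{equation}
Distribute the nuclei independently with probability density $\sigma/Z$. Their
positions are almost surely distinct, and the average of
$\sprod{\psi}{V_c\psi}$ is
$I(\rho-\sigma)-Z^{-2}\sum_\kappa Z_\kappa^2I(\sigma)-X$. For some $R$ we thus
have
\begin{equation}\label{coulomb}
 \sprod{\psi}{V_c\psi}\leq I(\rho-\sigma)-X .
\end{equation}
Next we split the Breit energy into its direct and exchange parts,
\begin{align*}
 \sprod{\psi}{B\psi}&=2\pi\int\frac{|T\widehat J|^2}{k^2}\,dk\\
 &\quad-\frac12\iint\sum_{i,j}w_{ij}(x-y)
 \tr_{\C^4}\big[\alpha_iG(x,y)\alpha_jG(x,y)^*\big]\,dx\,dy .
\end{align*}
The matrix $w(x)$ is positive with trace $2/|x|$, and $\valpha\cdot\omega$ is
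unitary for every unit vector $\omega$. Diagonalizing $w(x-y)$, we see that the
exchange part has modulus at most $2X$. In the direct part we complete the
square, using $T\widehat A=\widehat A$:
\[
 -2\pi\alpha\int\frac{|T\widehat J|^2}{k^2}\,dk
 \leq(\alpha\tau)^{1/2}\int J\cdot A+\frac\tau{8\pi}\|\nabla\times A\|_2^2 .
\]
Together with (\ref{kato}) and (\ref{coulomb}) this proves (\ref{compare}),
since $(\alpha\tau)^{1/2}=\tau\sqrt{\alpha'}$.

\smallskip
{\em Choice of $\psi$ and $\sigma$.} Let $n$ be the integer part of
$\min(N,Z)$, and fix a non-zero $A\in\A$, dilated as in Section~\ref{sec2}. If
$C$ is large, then $n\geq C_A(\alpha')^{-3/2}=C_A(\alpha^{-1}+\pi/4)^{3/2}$. By
(\ref{goal}) there are Slater determinants $\phi_\delta\in\D_n$ with
$\E_n'(\phi_\delta,\gamma A_\delta)\leq-c\,\delta$ for large $\delta$. Let
$\rho_\delta$ be the density of $\phi_\delta$.

The surplus electrons and the surplus nuclear charge are kept at a fixed
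length scale. Choose an $N$-dimensional subspace $V$ of $\Lambda_+L^2\cap H^1$,
independent of $\delta$, and let $\rho_V$ be the density of the projection onto
$V$. In $V$ there are $N-n$ orthonormal vectors orthogonal to the orbitals of
$\phi_\delta$. Adjoin them to $\phi_\delta$ to form $\psi$, and set
\[
 \sigma=\rho_\delta+\frac{Z-n}N\,\rho_V .
\]
The added orbitals have kinetic energy $O(1)$ as $\delta\to\infty$, and their
density and current are bounded pointwise by $\rho_V$. Their coupling to
$A_\delta$ is therefore at most a constant times
$\|\rho_V\|_{6/5}\|A_\delta\|_6=O(\delta^{1/2})$. Moreover $\rho_\delta$
cancels in $\rho-\sigma$, so that $|\rho-\sigma|\leq(1+Z)\rho_V$ and
$I(\rho-\sigma)=O(1)$. Now (\ref{compare}), applied to $\gamma A_\delta$, yields
\[
 E_{N,K}\leq-\tau c\,\delta+O(\delta^{1/2})\longrightarrow-\infty .
\]
The numerical values are verified in the appendix.
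\end{proof}

\section*{Appendix}

The constants follow by inserting one field into (\ref{crit}). Let $\Omega$ be
the unit ball centered at the origin and $\omega$ a unit vector. Take
$A=(4\pi)^{-1}w*(f\omega)$, that is,
$\widehat A(k)=k^{-2}\widehat f(k)T(k)\omega$. This field is divergence free
and decays like $1/|x|$. The angular mean of $\omega\cdot T\omega$ is $2/3$, and
a uniformly charged unit ball has $I(f)=3/5$. Hence
\[
 \omega\cdot a=b^2=\frac23\int\frac{|\widehat f(k)|^2}{k^2}\,dk
 =\frac23\cdot\frac{I(f)}{2\pi}=\frac1{5\pi}.
\]
So $A\in\A$ and $\eta\geq(5\pi)^{-1/2}>1/4$. Condition (\ref{crit}) is then
satisfied if
\[
 P\geq2N^{1/3},\qquad P>2,\qquad \alpha N(1-2/P)^2\geq24P/5 .
\]
For $P=6N^{1/3}$ this holds if $\alpha N^{2/3}\geq65$, which gives $C=600$ in
Corollary~\ref{corollary}. For $P=2N^{1/3}$ it holds if
$(N^{1/3}-1)^2\geq10/\alpha$.

In the proof of Theorem~\ref{theorem2} we need (\ref{crit}) with $n$ and
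$\alpha'$ in place of $N$ and $\alpha$. It is therefore enough that
\[
 (n^{1/3}-1)^2\geq10\,(\alpha^{-1}+\pi/4).
\]
With $M=\max(\alpha^{-1/2},1)$ the right side is less than $18M^2$. If
$N,Z\geq150M^3$, then $n\geq149M^3>(5.3M)^3$, and the left side exceeds
$(4.3M)^2>18M^2$. If $\alpha=1/137$ and $N,Z\geq6\cdot10^4>39^3$, the left side
exceeds $38^2=1444$, while the right side is less than $1380$. The last
computation also covers the remark after Corollary~\ref{corollary}.

\end{document}
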